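\documentclass[]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Capa}{\operatorname{Cap}}
\title[Riesz capacity at the critical exponent]{Riesz capacity of fractals
at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove the conjecture of Fan and Laugesen on the decay of the Riesz
$p$-capacity of a self-similar set as $p$ increases to the dimension, and
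we find the decay rate without any separation condition. For Cantor sets
generated by similarities or M\"obius maps, the $p$-th power of the
capacity continues analytically through the critical exponent.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The Riesz capacity $\Capa_p(A)$ of a compact set $A\subset\R^n$ is
positive when $p$ is below the Hausdorff dimension $d$ of $A$ and zero when
$p$ is above it. For strongly rectifiable sets, Fan and Laugesen
\cite[Theorem 1.1]{fl} showed that $\Capa_p(A)^p$ vanishes linearly at
$p=d$, with slope a universal multiple of the Hausdorff measure
$\mathcal H^d(A)$. For a self-similar set whose pieces are disjoint they
conjectured that
\begin{equation}\label{conj}
\lim_{p\nearrow d}\frac{\Capa_p(A)^p}{d-p}
=\frac{\mathcal H^d(A)}{d\,\sigma_d(A)},
\end{equation}
where $\sigma_d(A)$ is the second-order density of $\mathcal H^d|_A$ in
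the sense of Bedford and Fisher \cite{bf}. We prove this conjecture, extend
it to a much larger class of sets, and show that in its original setting it
gives the first term of a convergent power series.

Two results pointed towards \eqref{conj}. Fan and Laugesen proved that the
lower limit is at least the right hand side \cite[Corollary 1.7]{fl}.
Calef \cite[Theorem 1.3]{ca} had shown that the equilibrium measures of
these sets converge to normalized Hausdorff measure, following his work
with Hardin on rectifiable sets \cite{ch}. Weak convergence does not
determine the energy, however. The second-order density exists only almost
everywhere, and an equilibrium measure may be carried by the exceptional
set. Proposition \ref{L2} removes this obstacle: the equilibrium measure,
averaged at any scale down to $e^{-\tau/(d-p)}$ with $\tau$ fixed, has a
density bounded in $L^2$. From this we obtain in Theorem \ref{main} the
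limit of the capacity and of the capacitary measure for every compact set
carrying a measure with a lower Ahlfors bound and a second-order density.
The density may vary from point to point and may be infinite. Corollary
\ref{ss} specializes the theorem to arbitrary self-similar sets, overlaps
allowed, and contains \eqref{conj}.

When the pieces are disjoint and the maps are similarities or M\"obius
maps, the inverse of the energy form satisfies a quadratic equation,
analogous to the recursion for the conductance of a tree (see \cite{ly}).
The Ruelle--Perron--Frobenius theorem shows that its linear part has a
simple isolated eigenvalue $1$ at $p=d$. A branch of solutions therefore
bifurcates from zero, as in the theorem of Crandall and Rabinowitz
\cite{cr}. Theorem \ref{analytic} identifies this branch with the solution
of the equilibrium problem, which gives the analytic continuation. For
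similarities we also compute the next coefficient. It involves a dynamical
variance, as does the correction term for the resistance of a random tree
found in \cite{abl}.

Section \ref{pre} collects what we need about potentials, densities and
transfer operators. The decay rate is found in Section \ref{decay}, and the
analytic continuation is constructed in Section \ref{cont}. These two
sections are independent of each other.

\section{Preliminaries}\label{pre}

Measures are finite positive Borel measures on a compact set
$A\subset\R^n$, and $B(x,r)$ is a closed ball. We write $\eta(f)$ for
$\int f\,d\eta$. For $p>0$ the potential and the mutual energy are
$$
U_p^\eta(x)=\int\frac{d\eta(y)}{|x-y|^p}
=p\int_0^\infty\eta(B(x,r))\frac{dr}{r^{p+1}},
\qquad I_p(\eta,\nu)=\int U_p^\eta\,d\nu,
$$
and $I_p(\eta)=I_p(\eta,\eta)$. The kernel is a positive mixture of
Gaussians, so it is positive definite and
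\begin{equation}\label{pd}
2I_p(\eta,\nu)\le I_p(\eta)+I_p(\nu).
\end{equation}
Let $V_p(A)$ be the infimum of $I_p$ over the probability measures on $A$,
and put
$$
\cC(p)=\Capa_p(A)^p=1/V_p(A).
$$
If $\cC(p)>0$, the infimum is attained at a unique measure, the
equilibrium measure. The {\em capacitary measure} $\lambda_p$ is $\cC(p)$
times this measure; we put $\lambda_p=0$ if $\cC(p)=0$. Then
\begin{equation}\label{facts}
\lambda_p(A)=I_p(\lambda_p)=\cC(p),\qquad
\cC(p)\ge 2\nu(A)-I_p(\nu),\qquad U_p^{\lambda_p}\le 2^p,
\end{equation}
where $\nu$ is any measure on $A$. The first two statements follow from
the definitions. For the third, Frostman's theorem gives
$U_p^{\lambda_p}\le1$ on the support of $\lambda_p$ (see
\cite[Chapter II]{la}), and if $x'$ is a point of the support nearest to
$x$, then $|x'-y|\le2|x-y|$ for all $y$ in the support.

Throughout, $d>0$ is fixed and $\e=d-p$.

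\begin{defn}
For a measure $\eta$ and $L\ge0$ put
$$
\Theta_\eta(x,L)=\int_{e^{-L}}^1\eta(B(x,r))\frac{dr}{r^{d+1}}.
$$
The {\em second-order density} of $\eta$ at $x$ is
$\sigma(\eta,x)=\lim_{L\to\infty}\Theta_\eta(x,L)/L$, if this limit exists
in $[0,\infty]$.
\end{defn}

For $\tau>0$, integration by parts gives
$$
\e\int_{e^{-\tau/\e}}^1\eta(B(x,r))\frac{dr}{r^{p+1}}
=e^{-\tau}\e\,\Theta_\eta(x,\tau/\e)
+\int_0^\tau e^{-s}\e\,\Theta_\eta(x,s/\e)\,ds.
$$
Hence, wherever the second-order density exists,
\begin{equation}\label{abel}
\lim_{p\nearrow d}\ \e\int_{e^{-\tau/\e}}^1\eta(B(x,r))\frac{dr}{r^{p+1}}
=(1-e^{-\tau})\,\sigma(\eta,x).
\end{equation}
If in addition $\Theta_\eta(x,L)\le M(1+L)$ for all $L$, we may take
$\tau=\infty$ and obtain, for $\e\le1$,
\begin{equation}\label{abel2}
\e U_p^\eta(x)\le 2dM+\eta(A),\qquad
\lim_{p\nearrow d}\e U_p^\eta(x)=d\,\sigma(\eta,x).
\end{equation}

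\begin{ex}\label{selfsim}
Let $S_1,\dots,S_m$, $m\ge2$, be similarities with ratios $r_i\in(0,1)$,
and let $A=\bigcup_iS_iA$ be their attractor. Define $d$ by
$\sum_ir_i^d=1$. There is a unique probability measure $\mu$ on $A$ with
$\mu=\sum_i\mu_i$, where $\mu_i=r_i^d(S_i)_*\mu$. Every ball of radius
$r\le1$ centered on $A$ contains a copy $S_{i_1}\cdots S_{i_k}A$ whose ratio
is comparable to $r$, so $\mu(B(x,r))\ge cr^d$ for some $c>0$. Under the
open set condition, and in particular when the sets $S_iA$ are disjoint,
$d$ is the Hausdorff dimension of $A$ and
$\mu=\mathcal H^d|_A/\mathcal H^d(A)$ (see \cite{hu}). We put
\begin{equation}\label{kappa}
\chi=\sum_ir_i^d\log\frac1{r_i},\qquad
\kappa=\sum_{i\ne j}I_d(\mu_i,\mu_j)\in(0,\infty].
\end{equation}
\end{ex}

For separated systems, existence of the second-order density and formulas
for it go back to \cite{bf,pz,gr}. We include the ergodic argument because
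we need it with overlaps.

\begin{prop}\label{density}
In Example \ref{selfsim}, $\sigma(\mu,x)=\kappa/(d\chi)$ for $\mu$-almost
every $x$.
\end{prop}
\begin{proof}
Let $P$ be the Bernoulli measure with weights $r_i^d$ on
$\{1,\dots,m\}^{\bf N}$, let $T$ be the shift, and let $\pi$ be the coding
map, so that $\mu=\pi_*P$. For $\delta\ge0$ put
$$
\psi_\delta(a)=\int_{\{b:\ b_1\ne a_1\}}
\max(|\pi a-\pi b|,\delta)^{-d}\,dP(b).
$$
Then $\psi_\delta\le\min(\psi_0,\delta^{-d})$, and $P(\psi_\delta)$
increases to $P(\psi_0)=\kappa$ as $\delta\searrow0$. Write
$\rho_k=r_{a_1}\cdots r_{a_k}$ and $\rho=e^{-L}$. Sorting the sequences
$b\ne a$ by the length of their common prefix with $a$, we get
$$
d\,\Theta_\mu(\pi a,L)+O(1)=\int\max(|\pi a-y|,\rho)^{-d}\,d\mu(y)
=\sum_{k\ge0}\psi_{\rho/\rho_k}(T^ka).
$$
For almost every $a$ we have $\log(1/\rho_k)\sim k\chi$. So for each fixed
$\delta>0$ the number of $k$ with $\rho/\rho_k\le\delta$ is asymptotic to
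$L/\chi$. These terms are at least $\psi_\delta(T^ka)$, and the ergodic
theorem gives $\liminf d\,\Theta_\mu/L\ge P(\psi_\delta)/\chi$. Letting
$\delta\to0$ gives the lower bound $\kappa/\chi$. On the other hand, the
terms with $\rho_k\ge\rho$ are at most $\psi_0(T^ka)$, and the sum of the
others is at most $\sum_{\rho_k<\rho}(\rho_k/\rho)^d=O(1)$. Thus
$\limsup d\,\Theta_\mu/L\le\kappa/\chi$.
\end{proof}

\begin{defn}\label{mob}
A non-empty compact set $A\subset\R^n$ is a {\em M\"obius Cantor set} if it
is the disjoint union of sets $A_i=S_iA$, $1\le i\le m$, where $m\ge2$ and
the $S_i$ are M\"obius maps with no pole on $A$ such that
$|S_i'|\le\theta<1$ on $A$.
\end{defn}

Here $|S'(x)|$ is the factor by which $S$ scales lengths at $x$. We shall
use the identity
\begin{equation}\label{mobid}
|Sx-Sy|=|S'(x)|^{1/2}\,|S'(y)|^{1/2}\,|x-y|,
\end{equation}
valid for all M\"obius maps. It shows that each $S_i$ is $\theta$-Lipschitz
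on $A$.

\begin{ex}
A self-similar set with disjoint pieces is a M\"obius Cantor set. So is the
set of irrationals in $(0,1)$ whose partial quotients lie in a given finite
set with at least two elements; the maps are $S_ax=1/(a+x)$.
\end{ex}

Let $A$ be a M\"obius Cantor set, and let $T:A\to A$ be the expanding map
equal to $S_i^{-1}$ on $A_i$. Put $\varphi=\log|T'|>0$. Let $\Lip(A)$ be
the Banach algebra of real Lipschitz functions with the norm
$\|f\|=\|f\|_\infty+\Lip(f)$. We take $d$ to be the unique number for which
the pressure of $-d\varphi$ is zero, which is the Hausdorff dimension of
$A$, and define
$$
\cL f=\sum_i|S_i'|^d\,f\circ S_i.
$$
The map $T$ is conjugate to a full shift, on which Lipschitz functions on
$A$ become H\"older functions. The Ruelle--Perron--Frobenius theorem
(see \cite{bo} or \cite[Theorem 2.2]{pp}) therefore reads as follows.

\begin{thm}\label{rpf}
There are a probability measure $\mu$ of full support with $\cL^*\mu=\mu$,
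a continuous function $h>0$, and constants $C>0$, $\theta_1<1$ such that
$$
\|\cL^kf-\mu(f)h\|_\infty\le C\theta_1^k\|f\|
\qquad(f\in\Lip(A),\ k\ge0).
$$
\end{thm}

For similarities, $\mu$ is the measure of Example \ref{selfsim} and $h=1$.

\section{Decay of capacity}\label{decay}

The goal of this section is Theorem \ref{main}. Let $A$ be any compact set
and $\mu$ a measure on $A$ such that, for some $c>0$,
\begin{equation}\label{lower}
\mu(B(x,r))\ge cr^d\qquad(x\in A,\ 0<r\le1).
\end{equation}
No upper bound and no doubling property is assumed. Given $0<R\le1$,
divide $\R^n$ into a grid of half-open cubes of diameter $R$. For a cube
$Q$ meeting $A$, let $Q^*$ be the set of points at distance at most $R$
from $Q$. No point belongs to more than $N$ of the sets $Q^*$, where $N$
depends only on $n$. We average the capacitary measure at scale $R$ by
setting
$$
g_{p,R}=\sum_Q\frac{\lambda_p(Q)}{\mu(Q^*)}\,1_{Q^*}.
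$$
Thus $\mu(g_{p,R})=\cC(p)$.

\begin{prop}\label{L2}
There is a constant $C$ such that, for $d/2\le p<d$ and $0<R\le1$,
$$
\|g_{p,R}\|_{L^2(\mu)}\le C\e R^{-\e}.
$$
In particular $\cC(p)=O(\e)$.
\end{prop}
\begin{proof}
Write $g=g_{p,R}$ and $\lambda=\lambda_p$. Let $0<s\le R$, and choose a
maximal subset of $A\cap Q$ whose points are at mutual distances greater
than $s$. The balls of radius $s/2$ about these points are disjoint and lie
in $Q^*$. By \eqref{lower} their number $k$ is at most
$c^{-1}(2/s)^d\mu(Q^*)$. By maximality, $A\cap Q$ can be partitioned into
$k$ Borel sets of diameter at most $2s$. The Cauchy--Schwarz inequality
gives
$$
\lambda(Q)^2\le k\,(\lambda\times\lambda)
\{(x,y)\in Q\times Q:|x-y|\le2s\}.
$$
Summing over $Q$ and putting $r=2s$, we find for $0<r\le2R$ that
$$
\|g\|_2^2\le N\sum_Q\frac{\lambda(Q)^2}{\mu(Q^*)}
\le\frac{4^dN}{c\,r^d}\,(\lambda\times\lambda)\{|x-y|\le r\}.
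$$
Consequently
$$
I_p(\lambda)=p\int_0^\infty(\lambda\times\lambda)\{|x-y|\le r\}
\frac{dr}{r^{p+1}}
\ge\frac{pc}{4^dN}\,\frac{(2R)^\e}{\e}\,\|g\|_2^2.
$$
But $I_p(\lambda)=\cC(p)=\mu(g)\le\mu(A)^{1/2}\|g\|_2$. This proves the
estimate, and the last assertion is the case $R=1$.
\end{proof}

The factor $R^{-\e}$ stays bounded for $R$ as small as $e^{-\tau/\e}$. By
\eqref{abel}, the scales above this one account for all but a fraction
$e^{-\tau}$ of the potential of $\mu$. This is what allows information
valid only $\mu$-almost everywhere to be tested against $\lambda_p$.

\begin{thm}\label{main}
Let $\mu$ be a measure on the compact set $A$ satisfying \eqref{lower}.
Suppose that $\sigma(x)=\sigma(\mu,x)$ exists in $(0,\infty]$ for
$\mu$-almost every $x$. Let $\omega$ be the measure with density
$(d\,\sigma(x))^{-1}$ with respect to $\mu$. Then, as $p\nearrow d$,
\begin{itemize}
\item[(i)] $\Capa_p(A)^p/(d-p)\to\omega(A)$;
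\item[(ii)] $\lambda_p/(d-p)\to\omega$ in the weak* topology.
\end{itemize}
In particular, if $\omega\ne0$, the equilibrium measures converge to
$\omega/\omega(A)$.
\end{thm}
\begin{proof}
By \eqref{lower} we have $\sigma\ge c$, so the density of $\omega$ is
bounded. The Borel sets
$$
E_M=\{x\in A:\Theta_\mu(x,L)\le M(1+L)\text{ for all }L\ge0\}
$$
increase to $\{\sigma<\infty\}$, up to a $\mu$-null set. Given $M$ and a
continuous function $f\ge0$, put $\eta_{M,f}=f1_{E_M}\omega$. By the
differentiation theorem for Radon measures \cite[Corollary 2.14]{ma}, the
ratio $\eta_{M,f}(B(x,r))/\mu(B(x,r))$ tends to $f(x)/(d\,\sigma(x))$ at
$\mu$-almost every $x\in E_M$. Hence
\begin{equation}\label{test}
d\,\sigma(\eta_{M,f},x)=f(x)\quad\text{for $\mu$-almost every }x\in E_M.
\end{equation}
Since $\eta_{M,f}$ is bounded by a multiple of $\mu$, \eqref{abel2} and
dominated convergence give
\begin{equation}\label{energy}
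\e I_p(\eta_{M,f})\to\int_{E_M}f^2\,d\omega.
\end{equation}
Take $\nu=\e\eta_{M,1}$ in \eqref{facts} and let $M\to\infty$. This trial
measure argument, which is that of \cite{fl}, yields
\begin{equation}\label{liminf}
\liminf_{p\nearrow d}\cC(p)/\e\ge\omega(A).
\end{equation}

By Proposition \ref{L2} the measures $\lambda_p/\e$ have bounded mass. Let
$\omega'$ be their weak* limit along a sequence of exponents $p\nearrow d$.
Both assertions will follow once we show that $\omega'=\omega$.

Fix $\tau>0$, and put $\rho=e^{-\tau/\e}$ and $R=\e\rho/2$. Then
$R^{-\e}\to e^\tau$, so the functions $g_{p,R}/\e$ are bounded in
$L^2(\mu)$. Pass to a subsequence along which they converge weakly to some
$\gamma\ge0$. The measure $g_{p,R}\mu$ is obtained from $\lambda_p$ by
moving mass a distance at most $2R$, and $R\to0$. Therefore
$\omega'=\gamma\mu$.

Let $\eta$ be any measure on $A$. If $x\in Q$, $z\in Q^*$ and $r\ge\rho$,
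then $|x-z|\le\e r$, so $B(z,r)\subset B(x,(1+\e)r)$. It follows that
$$
\e U_p^\eta(x)\ge W_p(z):=\frac{p\e}{(1+\e)^p}
\int_\rho^1\eta(B(z,r))\frac{dr}{r^{p+1}}.
$$
Average over $z\in Q^*$ with respect to $\mu$, integrate over $x\in Q$ with
respect to $\lambda_p$, and sum over $Q$. The result is
$$
I_p(\lambda_p,\eta)\ge\int W_p\,\frac{g_{p,R}}{\e}\,d\mu.
$$
Suppose that $\sigma(\eta,\cdot)$ exists $\mu$-almost everywhere on a Borel
set $E$. By \eqref{abel}, $W_p\to(1-e^{-\tau})\,d\,\sigma(\eta,\cdot)$
there, so for every constant $J$ the functions $1_E\min(W_p,J)$ converge in
the norm of $L^2(\mu)$. Passing to the limit and then letting $J\to\infty$,
we obtain, along our subsequence,
\begin{equation}\label{key}
\liminf I_p(\lambda_p,\eta)\ge
(1-e^{-\tau})\,d\int_E\sigma(\eta,z)\,d\omega'(z).
\end{equation}

We use \eqref{key} twice. First take $\eta=\mu$ and $E=A$. By
\eqref{facts} the left hand side is at most $2^d\mu(A)$. Hence
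$\sigma<\infty$ almost everywhere for $\omega'$, and $\omega'$ is carried
by $\bigcup_ME_M$. Next take $\eta=\eta_{M,f}$ and $E=E_M$. Inequality
\eqref{pd}, applied to $\lambda_p$ and $\e\eta$, gives
$$
2I_p(\lambda_p,\eta)\le\lambda_p(A)/\e+\e I_p(\eta).
$$
Together with \eqref{test}, \eqref{energy} and \eqref{key} this shows that
$$
2(1-e^{-\tau})\int_{E_M}f\,d\omega'\le\omega'(A)+\omega(f^2).
$$
The measure $\omega'$ does not depend on $\tau$ or $M$. Letting both tend
to infinity, we get
$$
2\omega'(f)\le\omega'(A)+\omega(f^2)
$$
for all continuous $f\ge0$. The choice $f=1$ gives
$\omega'(A)\le\omega(A)$, and by \eqref{liminf} the two masses are equal.
Now take $f=1+sF$, with $F$ continuous and $|s|$ small. We obtain
$2s\,\omega'(F)\le2s\,\omega(F)+s^2\omega(F^2)$. Since $s$ may have either
sign, $\omega'(F)=\omega(F)$.
\end{proof}

\begin{cor}\label{ss}
Let $A$ be any self-similar set, with $d$, $\mu$, $\chi$ and $\kappa$ as in
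Example \ref{selfsim}. Then
$$
\lim_{p\nearrow d}\frac{\Capa_p(A)^p}{d-p}=\frac{\chi}{\kappa}.
$$
If $\kappa<\infty$, the equilibrium measures converge to $\mu$. If the open
set condition holds, then \eqref{conj} is true.
\end{cor}
\begin{proof}
By Proposition \ref{density}, Theorem \ref{main} applies with
$\omega=(\chi/\kappa)\mu$. Under the open set condition
$\mathcal H^d|_A=\mathcal H^d(A)\mu$, so that
$\sigma_d(A)=\mathcal H^d(A)\kappa/(d\chi)$.
\end{proof}

\begin{rem}
Theorem \ref{main} also proves \eqref{conj} for every Ahlfors regular set
on which the second-order density of $\mathcal H^d$ exists and is constant
almost everywhere. This includes the conformal repellers and self-conformal
sets for which that property was established in \cite{fa,za}.
\end{rem}

With overlaps, the slope can be positive although the Hausdorff measure
vanishes, so Corollary \ref{ss} has to be stated in terms of $\mu$.

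\begin{ex}
Let $S_ix=rx+t_i$ on $\R$, with $i=1,2,3$ and $1/5<r<1/3$. Then $d<1$. If
$a_1\ne b_1$, the difference $\pi a-\pi b$ is a linear function of
$t=(t_1,t_2,t_3)$ in which the coefficient of $t_{a_1}$ is at least
$1-r/(1-r)>0$. By Fubini's theorem $\kappa$ is a locally integrable
function of $t$. So the limit in Corollary \ref{ss} is positive for almost
every $t$. On the other hand, Peres, Simon and Solomyak \cite{pss} showed
that $\mathcal H^d(A)=0$ for a set of parameters of positive measure.
\end{ex}

\section{Analytic continuation}\label{cont}

In this section $A$ is a M\"obius Cantor set and $\mu$ is the measure of
Theorem \ref{rpf}. For a word $w=w_1\cdots w_k$ put
$S_w=S_{w_1}\circ\cdots\circ S_{w_k}$ and $x_w=S_wx_0$, where $x_0\in A$ is
fixed. Define
$$
e_w=|S_w'|^{p/2},\qquad M_wf=e_w\cdot(f\circ S_w),
$$
so that $M_{uv}=M_vM_u$. Choose $b_0$ with $\Lip(\log e_i)\le b_0$ for all
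$i$ and all $0<p\le d$. Put $b=(b_0+1)/(1-\theta)$, and let $\cP$ be the
cone of positive functions with $\Lip(\log f)\le b$. By the chain rule,
$e_w\in\cP$ for $0<p\le d$. There is a constant $C$ such that
\begin{gather}
\|f\|\le C\min f,\qquad\|1/f\|\le C/\min f\qquad(f\in\cP),\label{cone}\\
\|M_wg-g(x_w)e_w\|\le C\theta^{|w|}\|e_w\|\,\|g\|
\qquad(g\in\Lip(A)).\label{freeze}
\end{gather}

Let $\cB$ be the Banach space of bounded bilinear forms on $\Lip(A)$. Let
$k_p(x,y)$ be $|x-y|^{-p}$ if $x$ and $y$ lie in different pieces $A_i$,
and $0$ otherwise. For $G,G'\in\cB$ define
\begin{gather*}
(\cR_pG)(g,f)=\sum_iG(M_ig,M_if),\qquad
(K_p[G]f)(x)=G(k_p(x,\cdot),f),\\
Q_p(G,G')(g,f)=(\cR_pG)(g,K_p[G']f).
\end{gather*}
The pieces are at positive distance from each other. Hence $k_p$ is the
restriction to $A\times A$ of $|x-y|^{-p}$ times a fixed smooth cutoff of
compact support which vanishes near the diagonal. This function depends
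analytically on $p$ in the $C^2$ norm. It follows that $K_p[G]$ is a
bounded operator on $\Lip(A)$, of norm $O(\|G\|)$, and that the linear map
$\cR_p$ and the bilinear map $Q_p$ depend analytically on $p$.

We shall solve the equation
\begin{equation}\label{riccati}
G=\cR_pG-Q_p(G,G),\quad\text{that is,}\quad
G(g,f)=\sum_iG\bigl(M_ig,\,M_i(f-K_p[G]f)\bigr).
\end{equation}
The intended meaning of $G(\cdot,f)$ is the measure whose potential on $A$
is $f$. The part of this measure on $A_i$ must then supply the potential
$f$ less the contribution $K_p[G]f$ of the other pieces. We begin with the
linear part of \eqref{riccati} at $p=d$. Write $\cR=\cR_d$ and
$G_0(g,f)=\mu(gf)$.

\begin{prop}\label{gap}
The operators $\cR^k$ converge in norm to a projection
$G\mapsto\ell(G)G_0$, where $\ell(G)=\lim_k(\cR^kG)(1,1)$. The operator
$1-\cR$ is invertible on $\cB_0=\ker\ell$.
\end{prop}
\begin{proof}
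Here $p=d$, so $\sum_{|u|=k}(M_ug)(M_uf)=\cL^k(gf)$. In particular
$\cR G_0=G_0$. By \eqref{cone} and Theorem \ref{rpf}, the sums
$\sum_{|w|=k}\|e_w\|^2$ are bounded independently of $k$. Also
$\|M_wf\|\le\|e_w\|\|f\|$. Let $G$, $f$ and $g$ have norm at most one.
Using \eqref{freeze} and then Theorem \ref{rpf}, we find
\begin{align*}
(\cR^{2k}G)(g,f)&=\sum_{|u|=|v|=k}G(M_vM_ug,M_vM_uf)\\
&=\sum_{|v|=k}G(e_v,e_v)\,\cL^k(gf)(x_v)+O(\theta^k)\\
&=G_0(g,f)\sum_{|v|=k}G(e_v,e_v)h(x_v)+O(\theta^k+\theta_1^k).
\end{align*}
So the distance from $\cR^kG$ to the line $\R G_0$ is exponentially small
in $k$, uniformly in $G$. As $1-\cR$ vanishes on this line,
$\|\cR^k-\cR^{k+1}\|$ is exponentially small too. Thus $\cR^k$ converges in
norm to a projection onto $\R G_0$. The formula for $\ell$ holds because
$G_0(1,1)=1$. On the invariant subspace $\cB_0$ we have $\|\cR^k\|\to0$, so
$\sum_k\cR^k$ inverts $1-\cR$ there.
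\end{proof}

Two forms enter the linearization of \eqref{riccati}:
$$
\Phi(g,f)=\mu(\varphi gf),\qquad
\Gamma(g,f)=\iint k_d(x,y)g(x)f(y)\,d\mu(x)\,d\mu(y).
$$
Indeed $Q_d(G_0,G_0)=\Gamma$, and
\begin{equation}\label{derivative}
(\cR_pG_0)(g,f)=\mu(e^{\e\varphi}gf),\quad\text{so}\quad
\cR_pG_0=G_0+\e\Phi+O(\e^2).
\end{equation}
We put $\chi=\ell(\Phi)$ and $\kappa=\ell(\Gamma)$. Explicitly,
$$
\chi=\mu(\varphi h),\qquad
\kappa=\lim_{k\to\infty}\sum_{|w|=k}
\iint k_d(x,y)\,|S_w'(x)|^{d/2}|S_w'(y)|^{d/2}\,d\mu(x)\,d\mu(y).
$$
Clearly $\chi>0$. By \eqref{cone}, $\sum_{|w|=k}e_w(x)e_w(y)$ is at least
$C^{-1}\cL^k1(x)$ when $p=d$, so $\kappa>0$ as well. For similarities these
are the constants \eqref{kappa}.

\begin{prop}\label{branch}
There are real-analytic functions $t(p)\in\R$ and $H(p)\in\cB_0$, defined
in a neighborhood of $d$, such that $G_p=t(p)(G_0+H(p))$ solves
\eqref{riccati}. They satisfy
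$$
t(p)=\frac{\chi}{\kappa}\,\e+O(\e^2),\qquad
H(p)=\e\sum_{j\ge0}\cR^j\Bigl(\Phi-\frac{\chi}{\kappa}\Gamma\Bigr)+O(\e^2).
$$
\end{prop}
\begin{proof}
Substituting $G=t(G_0+H)$ in \eqref{riccati} and dividing by $t$ leads to
\begin{equation}\label{reduced}
(1-\cR_p)(G_0+H)+t\,Q_p(G_0+H,G_0+H)=0.
\end{equation}
This equation holds at $(p,t,H)=(d,0,0)$. The derivative of its left hand
side with respect to $(t,H)\in\R\times\cB_0$ at that point is
$(t,H)\mapsto t\Gamma+(1-\cR)H$. It is an isomorphism onto $\cB$, by
Proposition \ref{gap} and because $\ell(\Gamma)\ne0$. The analytic implicit
function theorem gives $t(p)=\e t_1+O(\e^2)$ and $H(p)=\e H_1+O(\e^2)$. By
\eqref{derivative}, $(1-\cR)H_1-\Phi+t_1\Gamma=0$. Applying $\ell$ gives
$t_1=\chi/\kappa$, and inverting $1-\cR$ gives $H_1$.
\end{proof}

It remains to show that this solution describes the capacitary measure.

\begin{thm}\label{analytic}
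Let $A$ be a M\"obius Cantor set of dimension $d$. For all $p<d$
sufficiently close to $d$,
\begin{itemize}
\item[(i)] $\lambda_p(g)=G_p(g,1)$ for every $g\in\Lip(A)$;
\item[(ii)] the potential of $\lambda_p$ equals $1$ at every point of $A$.
\end{itemize}
Consequently $\Capa_p(A)^p$ agrees, to the left of $d$, with a function
which is analytic in a neighborhood of $d$ and has a simple zero at $d$
with derivative $-\chi/\kappa$.
\end{thm}
\begin{proof}
Write $t$, $H$, $G$ and $K$ for $t(p)$, $H(p)$, $G_p$ and $K_p[G_p]$. By
Proposition \ref{branch}, $t>0$, and $t$ and $\|H\|$ are as small as we
wish. The constants below do not depend on $p$.

We first show that the recursion preserves $\cP$. Let $f\in\cP$. The
integrals $\int k_p(x,y)\,d\mu(y)$ are bounded below by a positive
constant, and
$$
Kf(x)=t\int k_p(x,y)f(y)\,d\mu(y)+t\,(K_p[H]f)(x).
$$
By \eqref{cone}, the function $q=Kf/f$ therefore satisfies
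\begin{equation}\label{q}
q\ge at,\qquad\|q\|\le C't\le1/2,
\end{equation}
with constants $a,C'>0$ independent of $f$. So $f-Kf=f(1-q)$ is positive,
and its logarithm is $(b+1)$-Lipschitz. Since $b_0+\theta(b+1)\le b$, the
functions $f_i=M_i(f-Kf)$ belong to $\cP$. Define $f_w\in\cP$ for all words
by $f_{wi}=(f_w)_i$. Iterating \eqref{riccati} gives
\begin{equation}\label{iterate}
G(g,f)=\sum_{|w|=k}G(M_wg,f_w)\qquad(g\in\Lip(A),\ k\ge1).
\end{equation}

Next we show that $G(\cdot,f)$ is a measure. By \eqref{cone} and the
smallness of $H$,
$$
G(e_w,f_w)\ge\tfrac12\,t\,\min e_w\,\min f_w
\ge c'\,\|G\|\,\|e_w\|\,\|f_w\|
$$
for some $c'>0$. By \eqref{iterate} with $g=1$, the numbers $G(e_w,f_w)$
with $|w|=k$ have sum $G(1,f)$. Thus \eqref{freeze} and \eqref{iterate}
give
$$
G(g,f)=\sum_{|w|=k}g(x_w)\,G(e_w,f_w)+O\bigl(\theta^k\|g\|\,G(1,f)\bigr).
$$
Letting $k\to\infty$, we see that $G(\cdot,f)$ is a positive functional on
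$\Lip(A)$. It is therefore integration against a measure $\xi_f$. Now
$Kf(x)=\int k_p(x,y)\,d\xi_f(y)$, and \eqref{iterate} with $k=1$ says that
the restriction of $\xi_f$ to $A_i$ is $(S_i)_*(e_i\,\xi_{f_i})$.

We can now compute the potential of $\xi_f$. For $x\in S_wA$ with $|w|=k$,
put
$$
U_kf(x)=\int_{A\setminus S_wA}|x-y|^{-p}\,d\xi_f(y),
$$
so that $U_0f=0$. By \eqref{mobid},
$|S_ix-S_iy|^{-p}=|x-y|^{-p}/(e_i(x)e_i(y))$. Hence
$$
U_{k+1}f(S_ix)=Kf(S_ix)+\frac{U_kf_i(x)}{e_i(x)},\quad\text{while}\quad
f(S_ix)=Kf(S_ix)+\frac{f_i(x)}{e_i(x)}.
$$
Subtracting, and using \eqref{q}, we find by induction on $k$ that
$$
0\le f-U_kf\le(1-at)^kf\qquad\text{for all }f\in\cP.
$$
So $\int_{A\setminus\{x\}}|x-y|^{-p}\,d\xi_f(y)=f(x)$ for every $x\in A$.
Since $A$ has no isolated points and $f$ is bounded, $\xi_f$ has no atoms.
Therefore $U_p^{\xi_f}=f$ everywhere on $A$.

Finally take $f=1$, and put $\xi=\xi_1$ and $s=\xi(A)>0$. Then
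$I_p(\xi)=s$. For a probability measure $\nu$ on $A$, \eqref{pd} gives
$2s=2I_p(s\nu,\xi)\le s^2I_p(\nu)+s$, that is,
$I_p(\nu)\ge1/s=I_p(\xi/s)$. Thus $\xi/s$ is the equilibrium measure and
$\xi=\lambda_p$. This proves (i) and (ii). The last assertion follows from
Proposition \ref{branch}, because $\cC(p)=G_p(1,1)$.
\end{proof}

Every Taylor coefficient of $\cC$ at $d$ can be read off from
\eqref{reduced}. We do this to second order for similarities. Put
$$
\psi(x)=\int k_d(x,y)\,d\mu(y),\qquad
\zeta=\psi-\frac{\kappa}{\chi}\,\varphi,\qquad
v=\mu(\zeta^2)+2\sum_{j\ge1}\mu(\zeta\cdot\zeta\circ T^j).
$$
The function $\zeta$ has mean zero, and $v$ is the asymptotic variance of
its ergodic sums.

\begin{prop}\label{second}
Let $A$ be a self-similar set with disjoint pieces. Then, as $p\nearrow d$,
$$
V_p(A)=I_p(\mu)-\frac{v}{\kappa}+O(d-p).
$$
\end{prop}
\begin{proof}
The functions $e_w$ are now constant. Hence
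$(\cR^jG)(1,f)=G(1,\cL^jf)$, $\ell(G)=G(1,1)$, and
$(\cR_pG)(1,1)=\mu(e^{\e\varphi})G(1,1)$. In particular $H(p)(1,1)=0$ and
$V_p(A)=1/t(p)$. Evaluating \eqref{reduced} at $(1,1)$ gives
\begin{equation}\label{Vp}
V_p(A)=\frac{Q_p(G_0+H,G_0+H)(1,1)}{\mu(e^{\e\varphi})-1}.
\end{equation}
Let $\kappa_p=\iint k_p\,d\mu\,d\mu$, and let $H_1$ be the coefficient of
$\e$ in $H(p)$, which is a symmetric form. By \eqref{derivative}, the
numerator in \eqref{Vp} is
$$
\kappa_p+\e\bigl[\mu(\varphi\psi)+H_1(1,\psi)+(\cR H_1)(1,\psi)\bigr]
+O(\e^2).
$$
We have $(\Phi-\frac\chi\kappa\Gamma)(1,f)=-\frac\chi\kappa\mu(\zeta f)$.
Moreover $\cL\varphi$ is constant and $\mu(\zeta)=0$. So Proposition
\ref{branch} gives
$$
H_1(1,\psi)+(\cR H_1)(1,\psi)
=-\frac\chi\kappa\Bigl(\mu(\zeta\psi)+2\sum_{j\ge1}\mu(\zeta\,\cL^j\psi)\Bigr)
=-\frac\chi\kappa\,v-\mu(\zeta\varphi).
$$
The expression in square brackets is thus
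$\frac\kappa\chi\mu(\varphi^2)-\frac\chi\kappa v$, and
$$
V_p(A)=\frac{\kappa_p}{\mu(e^{\e\varphi})-1}
+\frac{\kappa\,\mu(\varphi^2)}{\chi^2}-\frac v\kappa+O(\e).
$$
On the other hand, sorting pairs of points by their common prefix gives
$$
I_p(\mu)=\kappa_p\sum_{k\ge0}\Bigl(\sum_ir_i^{2d-p}\Bigr)^k
=\frac{\kappa_p}{1-\mu(e^{-\e\varphi})}
=\frac{\kappa_p}{\mu(e^{\e\varphi})-1}
+\frac{\kappa\,\mu(\varphi^2)}{\chi^2}+O(\e).
$$
Comparing the two expansions completes the proof.
\end{proof}

\begin{ex}
Let $A$ be the middle-thirds Cantor set. Then $\varphi$ is constant and
$\zeta=\psi-\kappa$. The non-constant function $\psi$ takes its minimum at
the fixed point $0$ of $T$, so $\zeta(0)<0$. Hence $\zeta$ is not the
coboundary of a continuous function, and $v>0$ by
\cite[Proposition 4.12]{pp}. Thus normalized Hausdorff measure minimizes
the energy to leading order, but its energy exceeds the minimum by an
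amount which tends to the positive constant $v/\kappa$.
\end{ex}

\begin{rem}
The proof of Theorem \ref{analytic} uses both the disjointness of the
pieces and the identity \eqref{mobid}. For sets whose pieces touch, and for
general conformal repellers, we have obtained only the first-order result
of Theorem \ref{main}.
\end{rem}

\end{document}
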